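\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VT}{\vec{\mathcal{T}}}
\newcommand{\rest}{\restriction}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A non-tame mouse from the failure of square:\\ a proof with one hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Sargsyan's theorem that there is a non-tame mouse
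if square fails at a singular strong limit cardinal. Like his proof, ours
starts from the model of determinacy supplied by Steel's core model induction.
We show that the sets of reals of this model which lie in a single hull
already form a self-justifying system. This replaces the long construction of
a strategy with branch condensation.
\end{abstract}

The known lower bounds for the Proper Forcing Axiom are mostly obtained from
failures of square. Recall that $\square_\kappa$ asserts the existence of clubs
$C_\alpha\subseteq\alpha$ of order type at most $\kappa$, for limit
$\alpha<\kappa^+$, such that $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha$ is
a limit point of $C_\beta$. When both $\square(\kappa)$ and $\square_\kappa$
fail at a countably closed regular $\kappa\geq\aleph_3$, strength can be
extracted directly from $K^c$ (\cite{JSSS}). For one failure at a singular
cardinal, the main tool has been the core model induction.

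\begin{theorem}[Steel, \cite{PFA}]\label{steel}
If $\square_\kappa$ fails at a singular strong limit cardinal $\kappa$, then
$L(\bR)\vDash AD$.
\end{theorem}

Sargsyan carried the induction past the tame mice. We give a new proof of his
result.

\begin{theorem}[Main Theorem; Sargsyan, \cite{Sar}]\label{main}
If $\square_\kappa$ fails at a singular strong limit cardinal $\kappa$, then
there is a non-tame mouse.
\end{theorem}

Suppose the theorem fails. After a small collapse, Steel's induction yields a
maximal model $\S$ of $AD^++\Theta=\theta_0$, and the problem is to find an
iteration strategy with condensation that is not in $\S$. The solution in
\cite{Sar}, which builds on \cite{Ket}, uses the direct limit representation of
$\mathrm{HOD}^\S$ in infinitely many collapses. These direct limits are stacked
into a premouse with $\omega$ Woodin cardinals, whose hulls are shown to be
iterable. Condensation then comes from simultaneous genericity iterations and a
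derived model at $\kappa$.

We use one collapse and need none of these constructions. Let $X$ be the
generic extension of a countably closed hull. The failure of square implies
that every measure of $\S$ on $\boldsymbol\delta^2_1$ agrees on $X$ with a
measure belonging to $X$ (Lemma~\ref{trace}). From this, an absoluteness
argument shows that the measures in $X$ give a scale on the universal $\Pi^2_1$
set (Theorem~\ref{scale}). It follows that the sets of reals in $X\cap\S$ form
a self-justifying system, and a theorem of Woodin supplies the strategy.

The norms are those of Martin and Solovay (\cite{MS}). The idea of using
measures at this step of a core model induction is Wilson's
(\cite{WilsonThesis}, see also \cite{TW}), and our argument for lower
semicontinuity adapts his argument in \cite{Wilson}. Those works use a generic
embedding or a fine measure. The point added here is that a countably closed
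hull and absoluteness are enough. The passage from one scale to a
self-justifying system follows an idea of Jackson (\cite{Jackson}).

\medskip
\noindent\textbf{Remark.} What we simplify is the part of the proof that lies
beyond Steel's induction. The induction itself is stated as
Theorem~\ref{induction}. It is quoted here, as it is in \cite{Sar}, and is not
reproved. Our other inputs are standard fine structure and the general facts in
Section~\ref{prelim}.

\section{Preliminaries}\label{prelim}

\subsection{Mice and models of determinacy}

Our fine structure is that of \cite{OIMT}. A \emph{mouse} is an
$(\omega_1+1)$-iterable premouse; under $AD$, $\omega_1$-iterability suffices.
A premouse is \emph{countably iterable} if its countable elementary submodels
are mice. It is \emph{non-tame} if some extender $E$ on its sequence overlaps
an ordinal that is Woodin in the initial segment of height $\lh(E)$.

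Call a premouse over $a$ \emph{basic} if it is sound and projects to $a$. By
comparison, a countable basic mouse over $a$ has a unique strategy, and both
the mouse and the strategy are ordinal definable from $a$. If there is a
non-tame mouse, then the least one is basic over $\emptyset$. When convenient
we identify a set of ordinals with a transitive set coding it.

A \emph{determinacy model} is an inner model that contains all the reals and
satisfies $AD^++V=L(\wp(\bR))$. The first two clauses below are due to Woodin
(see \cite{DMATM} and \cite{StW}), and the third to Sargsyan and Steel
(\cite{SarSt}).

\begin{theorem}\label{ad}
The following hold in any determinacy model that has no non-tame mouse.
\begin{enumerate}
\item $\Theta=\theta_0$, so every set is ordinal definable from a real. A
universal $\Sigma^2_1$ set $U$ has a $\Sigma^2_1$ scale, whose tree $T$ is a
definable tree on $\omega\times\delta$, where $\delta=\boldsymbol\delta^2_1$.
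The set $\bR\setminus U$ is not Suslin.
\item For $a$ countable and transitive and $b\subseteq a$, the following are
equivalent: $b$ is ordinal definable from members of $a\cup\{a\}$;
$b\in L(T,a)$; $b$ belongs to a basic mouse over $a$.
\item Every set of reals belongs to a countably iterable basic premouse over
$\bR$.
\end{enumerate}
\end{theorem}

\subsection{Measures}

Work in a model as in Theorem~\ref{ad}. By a \emph{measure} we mean an
ultrafilter, possibly principal, on $\delta^n$ for some $n\geq0$. We use three
classical facts (see \cite{Jackson}). Every measure is countably complete.
Every measure is ordinal definable (Kunen). For $\gamma<\Theta$ there is a
surjection of $\bR$ onto $\wp(\gamma)$, and there is a definable surjection
$u\mapsto Z_u$ of $\bR$ onto $\wp(\delta^{<\omega})$ (Moschovakis' Coding
Lemma).

We write $j_\nu$ for the ultrapower map of a measure $\nu$. We apply it only to
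ordinals and to relations and functions on ordinals. For these the ultrapower
is wellfounded and \L o\'s's theorem holds. If $\nu'$ is a measure on
$\delta^{n+1}$ that projects to $\nu$ under $t\mapsto t\rest n$, then there is
a natural map $k$ between the ultrapowers, and $k\circ j_\nu=j_{\nu'}$.

\subsection{Self-justifying systems and guided strategies}

A \emph{self-justifying system} (sjs) is a countable family $\A$ of sets of
reals, closed under complements, such that each member of $\A$ has a scale all
of whose prewellorders are in $\A$.

Fix a determinacy model $\S$ with no non-tame mouse, and let $Lp^\S(a)$ be the
stack of its basic mice over $a$. A countable premouse $\Q$ over $a$ is
\emph{suitable} if it has a unique Woodin cardinal $\delta^\Q$, it has exactly
$\omega$ cardinals above $\delta^\Q$, it is $Lp^\S$-full over $a$ and at its
strong cutpoints, and no $\eta\neq\delta^\Q$ is Woodin in $Lp^\S(\Q|\eta)$. If
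$B\subseteq\bR$ is ordinal definable from $a$ in $\S$, then $\tau^\Q_{B,n}$
denotes the standard term for $B$ in the collapse of the $n$th successor of
$\delta^\Q$.

A tree $\T$ of limit length is \emph{short} if $Lp^\S(\M(\T))$ provides a
$Q$-structure for it, and \emph{maximal} otherwise. A strategy for countable
stacks on $\Q$ is \emph{$\A$-guided} if
\begin{enumerate}
\item at a short tree it chooses the branch determined by that $Q$-structure;
\item at a maximal tree $\T$ it chooses a non-dropping branch that sends the
Woodin cardinal to $\delta(\T)$;
\item its non-dropping iterates are suitable, and the iteration maps preserve
the terms $\tau_{B,n}$ for all $B\in\A$ and $n<\omega$.
\end{enumerate}

\begin{theorem}[Woodin]\label{woodin}
Let $a$ be a bounded subset of $\omega_1$. Let $\A\subseteq\S$ be an sjs
containing $U$, all of whose members are ordinal definable from $a$ in $\S$.
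\begin{enumerate}
\item Some suitable $\Q$ over $a$ has an $\A$-guided strategy.
\item An $\A$-guided strategy $\Lambda$ for a suitable premouse is unique and
has hull and branch condensation. Every member of $\A$ is
$\boldsymbol\Sigma^1_1$ in $\Lambda$.
\item Let $\Q$ be as in clause 1, and let $\bar\Q$ be the collapse of the hull
of $\Q$ generated by $a\cup\{a\}$ and the terms for members of $\A$. Then
$\bar\Q$ is also as in clause 1, and its terms are the collapses of those of
$\Q$.
\end{enumerate}
\end{theorem}

It is not assumed that $\A\in\S$. The theorem is the usual combination of term
condensation with quasi-iterability. It is presented for gaps of $L(\bR)$ in
\cite{PFA} and \cite{CMI}; for quasi-iterability under $AD^+$ see \cite{StW}.

\section{The proof of Theorem~\ref{main}}

Let $\kappa$ be a singular strong limit cardinal at which square fails, and
assume towards a contradiction that there is no non-tame mouse. Fix
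$A\subseteq\kappa$ with $L_\kappa[A]=H_\kappa$, and let $Lp(A)$ be the stack of
countably iterable basic premice over $A$. If $Lp(A)$ had height $\kappa^+$,
then $\square_\kappa$ would hold by Schimmerling and Zeman (\cite{SchZem}). So
its height $o(Lp(A))$ is below $\kappa^+$, and therefore has cofinality less
than $\kappa$. Much as in \cite{Sar}, call a regular $\mu<\kappa$ \emph{good}
if $\mu^\omega=\mu$ and $\mu$ is larger than $\omega_1$, $\cf(\kappa)$ and
$\cf(o(Lp(A)))$.

Let $g:\omega\to\mu$ be $Coll(\omega,\mu)$-generic. From now on $\bR$ denotes
the reals of $V[g]$. Let $\Gamma$ consist of the sets of reals that belong to
some basic premouse over $\bR$ whose countable elementary submodels are
$\kappa$-iterable in $V[g]$, and put
\[
\S=L(\Gamma,\bR).
\]

An object defined in $V[g]$ from $g$ and parameters in $V$ is \emph{invariant}
if it stays the same when $g$ is changed at finitely many places. Every
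condition is an initial segment of such a variant of $g$. Hence \emph{an
invariant set of elements of $V$ belongs to $V$}.

\begin{theorem}[Steel's induction]\label{induction}
There is a good $\mu$ such that the following hold in $V[g]$.
\begin{enumerate}
\item $\S$ is a determinacy model.
\item Let $\P$ be a premouse over a set of ordinals in $V$, with $\P[g]$
suitable. Let $\Lambda$ be a strategy for $\P$ which, viewed as a strategy for
$\P[g]$, is guided by an sjs containing $U$. Suppose that $(\P,\Lambda)$ is
invariant and that $\Lambda\rest V$ extends in $V$ to a strategy with hull
condensation for all stacks in $H_\kappa$. Then $L(\Lambda,\bR)\vDash AD^+$.
\end{enumerate}
\end{theorem}

Clause 2 is Theorem~\ref{steel} relativized to $\Lambda$, and clause 1 is the
same induction run through mice over $\bR$. The statement displayed in
\cite{PFA} concerns only $L(\bR)$. What its proof extracts from
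$\neg\square_\kappa$ is that the operators met in the induction extend to
$H_{\kappa^+}$ and are closed under $F\mapsto\M_1^{\#,F}$. That such closure
gives determinacy in the present generality follows from the scale analyses of
\cite{Scales}, \cite{Gap} and \cite{SchlTr}; see \cite[Section 2]{SarTr} and
\cite[Section 3.3]{Trang}. This is the same input that \cite{Sar} takes from
\cite{PFA}. We fix such a $\mu$, and $g$.

\subsection{Good hulls}

Fix a sufficiently elementary $V_\zeta$ with $\cf(\zeta)>\kappa$. A \emph{good
hull} is an elementary $\pi:M\to V_\zeta$ in $V$ such that $M$ is transitive,
$|M|=\mu$, $M^\omega\subseteq M$ and
$\mu\cup\{\mu,A\}\subseteq\mathrm{ran}(\pi)$. We write $\bar A$ and
$\bar\kappa$ for the preimages of $A$ and $\kappa$. The map extends to
$\pi:M[g]\to V_\zeta[g]$, and it fixes every set that is hereditarily countable
in $M[g]$. Note that $M[g]$ is countable in $V[g]$ and that
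$(H_{\bar\kappa})^{M[g]}=L_{\bar\kappa}[\bar A,g]$.

The first lemma is the covering argument of \cite{PFA}.

\begin{lemma}\label{full}
If $\pi:M\to V_\zeta$ is a good hull, then $Lp(\bar A)\in M$.
\end{lemma}

\begin{proof}
The premouse $\mathcal H=\pi^{-1}(Lp(A))$ is an initial segment of
$Lp(\bar A)$. Suppose it is proper. Let $\N\trianglerighteq\mathcal H$ be the
first level of $Lp(\bar A)$ that projects to $\bar A$, say with
$\rho_{n+1}(\N)\leq\bar\kappa<\rho_n(\N)$. Let $\N^*$ be the $n$-ultrapower of
$\N$ by the extender of length $\kappa$ derived from $\pi$. This extender is
countably complete because $M^\omega\subseteq M$, so countable elementary
submodels of $\N^*$ embed into $\N$. Thus $\N^*$ is a countably iterable basic
premouse over $A$, and hence a proper initial segment of $Lp(A)$. On the other
hand, $\pi$ is cofinal in $o(Lp(A))$ because $\mu$ is good, so
$Lp(A)\trianglelefteq\N^*$. This is a contradiction.
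\end{proof}

\begin{lemma}\label{closure}
Let $\W$ be an invariant determinacy model in $V[g]$.
\begin{enumerate}
\item $\W$ has no non-tame mouse.
\item Let $\pi:M\to V_\zeta$ be a good hull. A subset of
$L_{\bar\kappa}[\bar A]$ that is ordinal definable in $\W$ from $\bar A$ is in
$M$. A subset of $L_{\bar\kappa}[\bar A,g]$ that is ordinal definable in $\W$
from $(\bar A,g)$ is in $M[g]$.
\item Every countable basic mouse of $\W$ is $\kappa$-iterable in $V[g]$.
\item Every set of reals in $\W$ is in $\S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\N$ be a countable basic mouse of $\W$ over a set of ordinals in $V$. Then
$\N$ and its strategy are invariant. So $\N\in V$, and $\N$ is $\mu^+$-iterable
in $V$. Applied to the least non-tame mouse, this gives clause 1. Hence
Theorem~\ref{ad} holds in $\W$.

For clause 2 it is enough to consider sets $b\subseteq\bar\kappa$. If $b$ is
ordinal definable from $\bar A$, then $b$ lies in a basic mouse of $\W$ over
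$\bar A$. By the previous paragraph this mouse is a level of $Lp(\bar A)$, so
$b\in M$ by Lemma~\ref{full}. If $b$ is ordinal definable from $(\bar A,g)$,
then $b\in L[T,\bar A][g]$, where $T$ is the tree of $\W$. This is a generic
extension of $L[T,\bar A]$, because $T\in V$. So $b$ has a name coded by a
subset of $\bar\kappa$ in $L[T,\bar A]$. The name is in $M$ by the first case,
and so $b\in M[g]$.

For clause 3, let $\Sigma$ be the strategy in $\W$ of the given mouse $\N$.
Take a good hull such that $\N$ is hereditarily countable in $M[g]$. By
clause 2, $M[g]$ contains the set
\[
\{(\T,\alpha):\T\in L_{\bar\kappa}[\bar A,g]\text{ and }\alpha\in\Sigma(\T)\}.
\]
Hence $\N$ is $\bar\kappa$-iterable in $M[g]$, and $\pi(\N)=\N$ is
$\kappa$-iterable in $V[g]$.

Clause 4 follows from clause 3 and Theorem~\ref{ad}(3).
\end{proof}

\subsection{The measures in a good hull}

Lemma~\ref{closure} applies to $\S$. From now on $U$, $T$, $\delta$, measures
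and ultrapowers are those of $\S$. Fix a good hull $\pi:M\to V_\zeta$ and put
\[
X=\pi[M[g]]\prec V_\zeta[g],\qquad \sigma=\bR\cap X=\bR\cap M[g].
\]
Then $X$ is countable and invariant, and $X\cap V=\pi[M]$.

\begin{lemma}\label{trace}
For every measure $\nu$ there is a unique measure $\nu^*\in X$ such that
$\nu^*\cap X=\nu\cap X$.
\end{lemma}

\begin{proof}
Uniqueness holds by the elementarity of $X$. Since $\nu$ is ordinal definable
in $\S$, the set
\[
C=\{u\in\sigma:Z_u\in\nu\}
\]
is ordinal definable there from $\sigma$. So $C$ belongs to a basic mouse $\N$
of $\S$ over $\sigma$. This mouse is coded by its theory with parameters from
$\sigma$, so $\N\in M[g]$ by Lemma~\ref{closure}(2).

Suppose that, in $M[g]$, $\N'$ is the collapse of a countable elementary
submodel of $\N$. Then $\N'$ is a basic mouse of $\S$, so it is
$\kappa$-iterable in $V[g]$ by Lemma~\ref{closure}(3). As $\pi(\N')=\N'$, it is
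$\bar\kappa$-iterable in $M[g]$. By elementarity, $\pi(\N)$ therefore witnesses
that $\pi(C)\in\Gamma$.

Let $\nu^*=\{Z_u:u\in\pi(C)\}$. Then $\nu^*\in X\cap\S$. We have
$\pi(C)\cap\sigma=C$, and every subset of $\delta^{<\omega}$ in $X\cap\S$ is
$Z_u$ for some $u\in\sigma$. Hence $\nu^*\cap X=\nu\cap X$. In particular $X$
contains no counterexample to $\nu^*$ being an ultrafilter of $\S$, so it is
one.
\end{proof}

\subsection{A scale on the complement of $U$}

The next definition describes what a failure of the scale property would
produce. Given measures $\nu_i$, each projecting to the one before, we write
$j_i$ for $j_{\nu_i}$ and $k_i$ for the natural map from the ultrapower by
$\nu_i$ to the ultrapower by $\nu_{i+1}$.

\begin{definition}\label{bad}
A sequence $\la\nu_i,h_i,t_i:i<\omega\ra\in V[g]$ is \emph{bad} if for some $n$
and all $i$,
\begin{enumerate}
\item $\nu_i\in X$ is a measure on $\delta^{n+i}$, and $\nu_{i+1}$ projects to
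$\nu_i$;
\item $h_i$ is an ordinal, and $h_{i+1}<k_i(h_i)$;
\item $t_i\in j_i(\delta^{n+i+1})$, and $t_i$ extends $s_i$, where
$s_0=[\mathrm{id}]_{\nu_0}$ and $s_{i+1}=k_i(t_i)$;
\item $t_i\in j_i(Z)$ for every $Z\in\nu_{i+1}\cap X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{nobad}
There is no bad sequence.
\end{lemma}

\begin{proof}
Suppose there is one. Code each measure by its position in a definable
wellorder of the ordinal definable sets of $\S$. With $n$ and $h_0$ fixed, the
bad sequences are then the infinite branches of a tree on the ordinals. This
tree is defined from $\S$ and $X$, so it is invariant and belongs to $V$. By
the absoluteness of wellfoundedness it has a branch in $V$. Let
$\la\nu_i,h_i,t_i:i<\omega\ra$ be given by such a branch. The codes of the
$\nu_i$ lie in $\pi[M]$, which is countably closed in $V$. Therefore
\[
\la\nu_i:i<\omega\ra\in X.
\]

Among all sequences of ordinals that satisfy clause 2 for these measures,
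consider those whose first term is least. By elementarity, $X$ contains a
sequence of functions $f_i\in\S$ such that $\la[f_i]_{\nu_i}:i<\omega\ra$ is
one of them. The set
\[
\{t\in\delta^{n+i+1}:f_{i+1}(t)<f_i(t\rest(n+i))\}
\]
is then in $\nu_{i+1}\cap X$. Put $h_i'=j_i(f_{i+1})(t_i)$. Clauses 3 and 4
give $h_i'<j_i(f_i)(s_i)$ for every $i$. That is,
\[
h_0'<[f_0]_{\nu_0}
\qquad\text{and}\qquad
h_{i+1}'<j_{i+1}(f_{i+1})(k_i(t_i))=k_i(h_i').
\]
So $\la h_i':i<\omega\ra$ satisfies clause 2 and has a smaller first term, a
contradiction.
\end{proof}

For a real $x$, let $T_x\subseteq\delta^{<\omega}$ be the section of $T$ at
$x$, and define
\[
r_x(s)=
\begin{cases}
0&\text{if }s\notin T_x,\\
\sup_{\alpha<\delta}\bigl(r_x(s^\frown\alpha)+1\bigr)
 &\text{if $s$ is in the wellfounded part of }T_x,\\
(\delta^+)^\S&\text{if $s$ lies on an infinite branch of }T_x.
\end{cases}
\]
Thus $x\notin U$ if and only if $r_x(\emptyset)<(\delta^+)^\S$. Moreover,
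\begin{equation}\label{step}
\text{if }r_x(s)>\beta,\text{ then }s\in T_x\text{ and }
r_x(s^\frown\alpha)\geq\beta\text{ for some }\alpha<\delta.
\end{equation}
For a measure $\nu$, let $\varphi_\nu(x)=[r_x]_\nu$.

\begin{theorem}\label{scale}
The norms $\varphi_\nu$, for $\nu\in X$, form a scale on $\bR\setminus U$.
\end{theorem}

\begin{proof}
Suppose that $x_m\to x$, that no $x_m$ is in $U$, and that for each measure
$\nu\in X$ we have $\varphi_\nu(x_m)=h_\nu$ for all large $m$. It suffices to
show that $\varphi_\nu(x)\leq h_\nu$ for all $\nu\in X$, since for the measure
on $\delta^0$ this implies $x\notin U$.

Suppose instead that $\nu_0\in X$ is a measure on $\delta^n$ with
$\varphi_{\nu_0}(x)>h_{\nu_0}$. We build a bad sequence with $h_i=h_{\nu_i}$.
At stage $i$ we have $\nu_i$ and $s_i$ such that
\begin{enumerate}
\item[(a)] $s_i\in j_i(Z)$ for every $Z\in\nu_i\cap X$, and
\item[(b)] $j_i(r_x)(s_i)>h_i$.
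\end{enumerate}
Both hold for $s_0=[\mathrm{id}]_{\nu_0}$.

By (b) and \eqref{step}, $s_i\in j_i(T_x)$ and $s_i$ has a one-step extension
$t_i$ with $j_i(r_x)(t_i)\geq h_i$. Using Lemma~\ref{trace}, let
\[
\nu_{i+1}=\{Z\in\S:Z\subseteq\delta^{n+i+1}\text{ and }t_i\in j_i(Z)\}^*.
\]
The projection of $\nu_{i+1}$ is in $X$, and by (a) it agrees with $\nu_i$ on
$X$. So it equals $\nu_i$. This gives clauses 1, 3 and 4 of
Definition~\ref{bad}.

The set $T_x\cap\delta^{n+i}$ depends only on $x\rest(n+i)$. It is therefore in
$X$, and it equals $T_{x_m}\cap\delta^{n+i}$ for all large $m$. Since
$s_i\in j_i(T_x)$, (a) shows that it is in $\nu_i$. So for large $m$ we have
$r_{x_m}(t)<r_{x_m}(t\rest(n+i))$ for $\nu_{i+1}$-almost all $t$. Hence
$h_{i+1}<k_i(h_i)$, which is clause 2.

Finally let $s_{i+1}=k_i(t_i)$. Applying $k_i$ to clause 4 gives (a) at stage
$i+1$, and (b) holds because $j_{i+1}(r_x)(s_{i+1})\geq k_i(h_i)>h_{i+1}$. The
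resulting sequence contradicts Lemma~\ref{nobad}.
\end{proof}

\subsection{A self-justifying system}

Let $\A$ be the family of all sets of reals in $X\cap\S$.

\begin{theorem}\label{sjs}
$\A$ is an sjs containing $U$, and it is Wadge cofinal in $\S$.
\end{theorem}

\begin{proof}
For a measure $\nu\in X$ and an ordinal $\alpha$, put
$I_{\nu,\alpha}=\{x\notin U:\varphi_\nu(x)\leq\alpha\}$. These sets are ordinal
definable in $\S$. We claim that every set of reals $B\in\S$ is Wadge reducible
to one of them.

If not, then by Wadge's lemma they all reduce to $\bR\setminus B$. In $\S$,
list the ordinal definable sets that reduce to $\bR\setminus B$ in some length
$\gamma<\Theta$. For each $\nu$, the indices of the sets $I_{\nu,\alpha}$ form
a subset of $\gamma$ in $\S$, and this subset determines the prewellorder of
$\varphi_\nu$. By the Coding Lemma each of these countably many subsets is
coded by a real, so their sequence is coded by one real. Thus an enumeration of
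the prewellorders belongs to $\S$. By Theorem~\ref{scale}, $\bR\setminus U$ is
then Suslin in $\S$, contrary to Theorem~\ref{ad}(1). This proves the claim.

Each $I_{\nu,\alpha}$ is either $\bR\setminus U$ or a section of the strict
prewellorder of $\varphi_\nu$, and these are in $\A$. So $\A$ is Wadge cofinal
in $\S$.

Now let $B\in\A$. By the claim there is $\nu\in X$ such that
$B=f^{-1}[I_{\nu,\alpha}]$ for some $\alpha$ and some continuous $f$. By
elementarity we may take $\alpha,f\in X$. By lower semicontinuity, the scale of
Theorem~\ref{scale} restricts to a scale on $I_{\nu,\alpha}$. So the norms
$\varphi_{\nu'}\circ f$, for $\nu'\in X$, form a scale on $B$, and their
prewellorders are in $\A$.
\end{proof}

\subsection{A guided strategy in $V$}

It remains to put the strategy given by Theorem~\ref{woodin} into the form
required by Theorem~\ref{induction}.

\begin{lemma}\label{pair}
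There is an invariant pair $(\P,\Lambda)$ such that $\P$ is a premouse over
$\bar A$, $\P[g]$ is suitable, and $\Lambda$ is the $\A$-guided strategy of
$\P[g]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{ad}(1) and elementarity, each member of $\A$ is ordinal
definable in $\S$ from a real in $\sigma$, and hence from $a=(\bar A,g)$. By
Theorem~\ref{woodin}, there is a suitable $\Q$ over $a$ that has an $\A$-guided
strategy $\Lambda$ and is generated by $a\cup\{a\}$ and its terms. There is
only one such $\Q$. Indeed, any two have a common iterate by maps that preserve
the terms, so both are the collapse of the same hull of that iterate.

As $Lp^\S(\bar A)\subseteq V$, $g$ is generic over $Lp^\S(\bar A)$. So the
$\P$-construction of \cite{SelfIter} yields a premouse $\P$ over $\bar A$ with
$\P[g]=\Q$, and iterations of $\P$ correspond to those of $\Q$. If $g'$ is a
finite variant of $g$, then $\P[g']$ has the same universe, extenders and terms
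as $\Q$. So it is the unique premouse obtained from $g'$ in the previous
paragraph. Hence $g'$ yields the same $\P$ and $\Lambda$.
\end{proof}

In particular $\P$ and $\Lambda\rest H_{\mu^+}^V$ are in $V$. The next lemma is
a version of Steel's extension lemma \cite[Lemma 1.25]{PFA}.

\begin{lemma}\label{extend}
In $V$, $\Lambda\rest V$ extends to a strategy with hull condensation for all
stacks in $H_\kappa$.
\end{lemma}

\begin{proof}
Work in $V$. Call a stack $\VT\in H_\kappa$ on $\P$ \emph{correct} if its
collapse is by $\Lambda$ in every $Y\prec H_{\kappa^+}$ of size $\mu$ with
$\mu\cup\{\P,\VT\}\subseteq Y$. By hull condensation, stacks by $\Lambda$ are
correct. By taking hulls we see that correct stacks have wellfounded models,
that hulls of correct stacks are correct, and that a correct stack has at most
one correct extension by a cofinal branch. So it is enough to find such a
branch when $\VT$ is correct and its last tree $\U$ has limit length.

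Let $\eta=\cf(\lh(\U))$. Take a good hull $\tau:N\to V_\zeta$ with $\P$,
$\Lambda\rest V$ and $\VT$ in its range, and let $\bar\U=\tau^{-1}(\U)$. If
$\eta>\mu$, arrange also that $\cf(\lh(\bar\U))\neq\cf(\delta^\P)$. This is
done by taking the union of a chain of good hulls, of length $\omega_1$ or
$\omega_2$, whose suprema below $\lh(\U)$ increase. Let
$b=\Lambda(\tau^{-1}(\VT))$. We claim that $b\in N$.

If $\bar\U$ is short, then $b$ is definable from $\bar\U$ in $\S$, so $b\in N$
by Lemma~\ref{closure}(2). Suppose $\bar\U$ is maximal. The iteration map given
by $b$ is in $V$ and sends $\delta^\P$ cofinally into $\delta(\bar\U)$. So
$\cf(\lh(\bar\U))=\cf(\delta^\P)$. Therefore $\eta\leq\mu$, and $\tau$ is
cofinal in $\lh(\U)$. If $\eta=\omega$, then $b$ is generated by a countable
subset, and $b\in N$ by countable closure. If $\eta>\omega$, then $\tau[b]$
generates the unique cofinal branch of $\U$. That branch is in the range of
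$\tau$, and its preimage is $b$. This proves the claim.

By hull condensation, every hull of $\tau^{-1}(\VT)^\frown b$ is by $\Lambda$.
Since $\tau$ fixes the members of $(H_{\mu^+})^N$, the model $N$ regards this
stack as correct. Hence $\VT^\frown\tau(b)$ is correct.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{main}}

By Lemmas~\ref{pair} and~\ref{extend} and Theorem~\ref{induction}(2),
$L(\Lambda,\bR)$ is an invariant determinacy model. So $\Lambda\in\S$ by
Lemma~\ref{closure}(4). By Theorem~\ref{woodin}(2), every member of $\A$ is
$\boldsymbol\Sigma^1_1$ in $\Lambda$, so $\A$ is Wadge bounded in $\S$. This
contradicts Theorem~\ref{sjs}. Hence there is a non-tame mouse. \qed

\section{Summary}

Outside Steel's induction, the failure of square enters only through
Lemma~\ref{full}. The proofs of Theorems~\ref{scale} and~\ref{sjs} involve no
mice once Lemma~\ref{trace} is known. They establish the following general
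statement.

\begin{theorem}[Summary]
Let $X_0$ be a countably closed elementary submodel of a sufficiently
elementary $V_\zeta$, with $|X_0|=\mu$ and $\mu+1\subseteq X_0$. Let $g$ be
$Coll(\omega,\mu)$-generic and $X=X_0[g]$. In $V[g]$, let $\S$ be a determinacy
model of $\Theta=\theta_0$ that is definable from parameters in $X_0$. Suppose
that every measure of $\S$ agrees on $X$ with a measure of $\S$ belonging to
$X$. Then the sets of reals in $X\cap\S$ form a self-justifying system that is
Wadge cofinal in $\S$.
\end{theorem}

\end{document}
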